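\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{claim}[lemma]{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lat}{\mathbb{L}}
\newcommand{\M}{\mathcal{M}}

\title{A Polylogarithmically Sparse Cellular Automaton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a non-nilpotent one-dimensional cellular automaton with two states in which, from any initial configuration, every cell is non-blank at most $(\log T)^{O(1)}$ times during the first $T$ steps.
This strengthens T\"orm\"a's construction of a non-nilpotent uniquely ergodic automaton, and it is optimal up to the exponent: we prove that every non-nilpotent automaton has orbits in which a cell is non-blank at least $(\log T)^{2-o(1)}$ times.
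We also obtain the analogous results for the decay of spatial density, and note that every uniquely ergodic automaton has a quiescent state.
\end{abstract}

\section{Introduction}

A cellular automaton updates a line of finite-state cells in discrete time, using the same local rule at every position.
Suppose that one state is distinguished as blank, and that a cell with a blank neighborhood stays blank.
The simplest possible behavior is then nilpotency, where all activity stops after a fixed number of steps.
This property is undecidable \cite{Ka92}, and it follows from apparently much weaker ones.
Guillon and Richard \cite{GuRi08} proved that an automaton is nilpotent as soon as every cell of every configuration is non-blank only finitely many times; see \cite{Sa12} for higher dimensions.
T\"orm\"a \cite{To15} showed that it is not enough for these times to have density zero, a condition which is equivalent to unique ergodicity.

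In this article, we ask how little activity a non-nilpotent automaton $\Psi$ can have.
Let $V_\Psi(T)$ be the largest number of times that a cell can be non-blank during the first $T$ steps of an orbit.
The theorem of Guillon and Richard implies that $V_\Psi$ is unbounded, and that of T\"orm\"a says that $V_\Psi(T) = o(T)$ is possible.
We know of no sharper statement in either direction.
Our main result (Theorem~\ref{thm:Main}) is a non-nilpotent automaton on $\{0,1\}^\Z$ with
\[ V_\Psi(T) \leq (\log T)^{O(1)}. \]
Conversely, we prove (Theorem~\ref{thm:Lower}) that every non-nilpotent automaton satisfies
\[ V_\Psi(T) \geq c_\Psi \frac{(\log T)^2}{(\log\log T)^5} \]
for some $c_\Psi > 0$ and all large $T$.
The optimal growth is thus polylogarithmic, and a logarithmic bound cannot be achieved.
We do not determine the optimal exponent.

Our construction uses the self-simulation method of G\'acs \cite{Ga01}, in the form developed by Durand, Romashchenko and Shen \cite{DuRoSh12}; see \cite{To21} for a survey.
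We take three further ideas from \cite{To15}: blank cells are simulated by blank regions, the analysis allows cells to be erased at will, and incompatible simulations exclude each other because their chains of non-blank cells would have to cross.
In \cite{To15}, the saving in density made on each level is a fixed power of the zoom factor.
Here the macro-cells are exponentially larger than the data they carry, and are joined by long thin cables.

The difficulty is that many straight cables could lie side by side in the initial configuration, and survive for a long time.
We prevent this by attaching detours to the cables on all scales, and detours to the detours, so that two nearby cables must collide.
Done naively, this doubles the number of strands on every scale.
The main new ingredient is a schedule for the detours under which each scale adds only one strand.

The lower bound rests on the fact that non-interacting orbits can be superposed.
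This is also the basis of the qualitative results in \cite{GuRi08,PaSc15,Sa20}, and our Lemma~\ref{lem:Nesting} is a quantitative relative of Salo's extraction of parallel paths \cite{Sa20}.
It yields one logarithmic factor.
The second comes from finding an orbit that is thin enough to be superposed with many delayed copies of itself.

Sections~\ref{sec:Defs} and~\ref{sec:Prelim} contain definitions and two facts about unique ergodicity.
Section~\ref{sec:Cables} describes the cables, and Section~\ref{sec:Simu} builds a hierarchy of simulations from them.
The main result is proved in Section~\ref{sec:Sparse} and the lower bound in Section~\ref{sec:Lower}, which is independent of the construction.
Section~\ref{sec:Further} treats spatial density, and Section~\ref{sec:Conclu} lists open problems.

\section{Definitions}
\label{sec:Defs}

Let $\Sigma$ be a finite set.
A \emph{cellular automaton} (CA) of radius $r$ is a map $\Psi : \Sigma^\Z \to \Sigma^\Z$ of the form $\Psi(x)_i = \psi(x_{i-r}, \ldots, x_{i+r})$.
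The shift is the CA $\sigma(x)_i = x_{i+1}$.
A state $q$ is \emph{quiescent} if $\psi(q, \ldots, q) = q$.
Except in Proposition~\ref{prop:Quiescent}, every CA comes with a quiescent state $0$, called \emph{blank}, and we put
\[ V_\Psi(T) = \max_{x \in \Sigma^\Z} |\{ t \in [0,T-1] \;|\; \Psi^t(x)_0 \neq 0 \}|. \]
The CA is \emph{uniquely ergodic} if it has only one invariant Borel probability measure, and \emph{nilpotent} if some power of it sends every configuration to the blank one.
A \emph{trajectory} is a map $\Z^2 \to \Sigma$ in which row $t+1$ is the image of row $t$ for all $t \in \Z$.
By compactness, a CA is non-nilpotent if and only if some trajectory contains a non-blank cell.
The second coordinate of the plane is called time, and increases upwards.
Distances are measured in the maximum norm, and $\log$ is to base $2$.

Our construction takes place on the lattice $\Lat = \{ (i,t) \in \Z^2 \;|\; i \equiv t \bmod 2 \}$.
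The \emph{left and right parents} of a cell $(i,t) \in \Lat$ are $(i-1,t-1)$ and $(i+1,t-1)$.
A \emph{rule} is a function $\phi : \Sigma^2 \to \Sigma$ with $\phi(0,0) = 0$.
It defines the CA $\Phi(x)_j = \phi(x_j, x_{j+1})$, whose orbits we draw on $\Lat$ by placing $\Phi^t(x)_j$ at $(2j+t,t)$.
The following notion corresponds to the nondeterministic trajectories of \cite{To15}.

\begin{definition}
A \emph{diagram of $\phi$ with starting time $\tau \in \R$} is a map $\eta : \Lat \to \Sigma$ together with a set of \emph{links}, each of which joins a non-blank cell later than $\tau$ to a non-blank parent.
We require that $\eta(z) = \phi(a,b)$ for every non-blank cell $z$ later than $\tau$.
Here $a$ is the state of the left parent if $z$ is linked to it and $0$ otherwise, and $b$ is defined likewise from the right parent.
A \emph{path} is a descending sequence of cells, each linked to the next.
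\end{definition}

Thus a cell may be blank for no reason, and it may overlook a parent.
We also regard paths as polygonal lines.
Since the edges from cells to parents form a planar graph, two paths that intersect have a common cell.

\section{Preliminary Results}
\label{sec:Prelim}

The connection between $V_\Psi$ and invariant measures is the following.

\begin{proposition}[{\cite[Section 3]{To15}}]
\label{prop:UE}
A CA $\Psi$ with a quiescent state is uniquely ergodic if and only if $V_\Psi(T) = o(T)$.
\end{proposition}

In the final section of \cite{To15}, it is suggested that uniquely ergodic automata without a quiescent state should also exist.
They do not, so our lower bound applies to all non-nilpotent uniquely ergodic automata.
This is a consequence of Richard's theorem \cite{Ri17} on the synchronization of periodic configurations, and we include a short argument for completeness.

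\begin{proposition}
\label{prop:Quiescent}
Every uniquely ergodic CA has a quiescent state.
\end{proposition}

\begin{proof}
The map $(a_{-r}, \ldots, a_r) \mapsto (a_{-r+1}, \ldots, a_r, \psi(a_{-r}, \ldots, a_r))$ on $\Sigma^{2r+1}$ has a cycle.
This cycle spells a spatially periodic configuration $x$ with $\Psi(x) = \sigma^{r+1}(x)$, so $x$ is $\Psi$-periodic.
There is also a $\Psi$-periodic orbit of constant configurations.
Each of the two orbits carries an invariant measure, so they coincide.
Hence $x$ is constant, and $\Psi(x) = \sigma^{r+1}(x) = x$.
\end{proof}

\section{Cables}
\label{sec:Cables}

In this section, fix a power of two $m \geq 16$ and an integer $d$ with $5 \leq d \leq m-3$, and put
\begin{equation}
\label{eq:Params}
H = m^m, \qquad w = m^d, \qquad Q = H/4, \qquad U = H + 2w + 2.
\end{equation}
Both $Q$ and $U$ are even, and $Q \leq U \leq 8Q$.

\subsection{Strands}

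For $0 \leq j \leq m$, a \emph{$j$-block} is a real interval $J = [am^j, (a+1)m^j] \subset [0,H]$ with $a \in \Z$.
Its \emph{digit} is $a \bmod m$, and its \emph{tent} is the function on $J$ given by $\frac{1}{4m}$ times the distance to the nearest endpoint of $J$.

We define a family of \emph{strands}, each of which is a real function on a block and has a \emph{color} in $\{0, \ldots, m-1\}$.
The \emph{root} is the zero function on $[0,H]$, and has color $0$.
The others are created in stages $j = m-1, m-2, \ldots, 1$.
At stage $j$, consider every strand $f$ created before this stage, and every $j$-block $J$ in its domain \emph{whose digit equals the color of $f$}.
We create a strand of color $j$ with domain $J$, equal to $f$ plus the tent of $J$.
It is called a \emph{detour} of $f$, and $f$ is its \emph{base}.

\begin{lemma}
\label{lem:Strands}
Every strand is $\frac14$-Lipschitz, takes values in $[0,H/m^2]$, and has fewer than $m$ iterated bases.
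Each $0$-block lies in the domains of at most $m$ strands, and these can be listed in time polynomial in $m$.
\end{lemma}

\begin{proof}
A strand is a sum of tents from distinct stages, which gives the first statement.
We show by induction on the stages that the domains of two strands of the same color have disjoint interiors.
If this holds before stage $j$, then a $j$-block lies in the domain of at most one strand whose color is its digit.
So it receives at most one strand of color $j$.
Since there are $m$ colors, the bound follows.
To list the strands over a $0$-block, run the stages on only those blocks that contain it.
\end{proof}

\subsection{Cables and Their Properties}

Fix a sign $\epsilon \in \{-1,1\}$.
The \emph{track} of a strand $f$ contains, for each integer $t$ in its domain, the unique cell $(i,t) \in \Lat$ with
\[ -1 < i - \epsilon t/4 - f(t) \leq 1. \]
Consecutive positions on a track differ by an odd number of absolute value less than $3$, so each cell is a parent of the next.
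The track of a detour begins and ends on the track of its base.
The track of the root runs from $(0,0)$ to $(\epsilon Q, H)$.
For $0 \leq k < w$, its translate by $(2k,0)$ is called \emph{lane $k$}.

The \emph{port} is the set $\{ (2k,0) \;|\; 0 \leq k < w \}$.
The \emph{cable} of sign $\epsilon$ consists of all cells with time in $[1,H]$ that lie on a track or a lane.
The \emph{inputs} of such a cell are those of its parents that lie in the cable or the port, and there is always at least one.
The top row of the cable consists of the $w$ \emph{ends} $(\epsilon Q + 2k, H)$ of the lanes.
By Lemma~\ref{lem:Strands}, each row of the cable has at most $w+2m$ cells, and its diameter is less than $2Q$.

A \emph{descent} is a sequence of cells, each of which is followed by one of its inputs.
Two descents, or two paths, \emph{cross at scale $j$} if there are times $t_1$ and $t_2 \geq t_1 + m^j$ such that the first lies at least $m^{j-1}/10$ to the right of the second at time $t_1$, and at least as far to its left at time $t_2$.

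\begin{lemma}
\label{lem:Cable}
There is a descent from every end to every cell of the port.
If $d \leq j \leq m-3$ and $N = 3m^{j+2} + 4w$, then $N \leq H$, and every cell of the cable with time at least $N$ is the top of two descents of length at most $N$ that cross at scale $j$.
\end{lemma}

\begin{proof}
The root track moves by less than $3$ in any four steps, so these include a step in each direction.
The parents of a cell on lane $k$ lie on lane $k$ and on lane $k \pm 1$ (if it exists), where the sign is the direction of the last step.
Hence we can descend from any lane to any other in at most $4w$ steps.
This proves the first claim.

For the second, $N \leq H$ is immediate.
Descend to lane $0$ if the cell is not on a track.
Then follow tracks downwards for $3m^{j+2}$ steps, changing to the base whenever the beginning of a strand is reached.
At most $m$ tracks are used, so the track of some strand $f$ is followed for at least $3m^{j+1}$ consecutive steps.
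The domain of $f$ is longer than $m^j$, so $f$ was created before stage $j$.
The stretch we followed contains two $(j+1)$-blocks, and each of them contains a $j$-block whose digit is the color of $f$.
Both of these $j$-blocks carry a detour of $f$.

Let the first descent take only the earlier of these detours, and the second only the later.
The midpoints of the two $j$-blocks are at least $m^{j+1}$ apart.
At each midpoint, the detour lies at least $m^{j-1}/8 - 2 \geq m^{j-1}/10$ to the right of its base.
\end{proof}

\section{Simulation}
\label{sec:Simu}

\subsection{The Simulator}

Our Turing machines have a single one-sided tape, whose alphabet includes $\{0,1,\#\} \times \{0,1,\bot\}^2$ and the symbols $0$, $1$ and $\dagger$.
They stay idle after halting.
Let $M$ be such a machine, let $d \geq 5$, and let $n$ be large.
We use the parameters \eqref{eq:Params} with
\[ m = m_n = 2^{2^n}, \]
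adding the subscript $n$ when needed.
Let $\langle M,d,n \rangle$ be a binary encoding of the triple, with $d$ and $n$ in unary.
We will define a rule $\phi_{M,d,n}$ that evaluates a periodic network.

Let $A(i,t) = (Qi,Ut)$, so that $A\Lat \subset \Lat$.
For each $y \in \Lat$, the network contains the translates by $Ay$ of the two cables and of the \emph{processor}
\[ \{ (2k + (t \bmod 2), t) \;|\; 0 \leq k < w, \ -2w-1 \leq t \leq 0 \}. \]
We call $k$ the lane of such a cell.
The top row of the processor is the port of $y$.
The cells of these translates are the \emph{nodes} of the network.
Cables of opposite signs may overlap, and their nodes are then regarded as distinct.
There are no other overlaps, so a cell holds at most two nodes.

The inputs of cable nodes were defined above.
The inputs of a processor node are its parents in the same processor, except on the bottom row.
The bottom node on lane $k$ of the processor of $y$ has two inputs, namely the ends of lane $k$ in the two cables that come from the parents of $y$.
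Both of these lie in its left parent cell.

A node is either \emph{dead}, or \emph{alive} with a value.
A bottom node of a processor is dead if both its inputs are dead, and any other node is dead if at least one input is dead.
In the remaining cases, the nodes are evaluated as follows.
\begin{itemize}
\item A cable node on a lane copies the bit of the preceding node of that lane. Other cable nodes have value $0$.
\item The bottom node on lane $k$ holds the tape symbol $(p_k, \alpha_k, \beta_k)$.
Here $p$ is $\langle M,d,n+1 \rangle$ padded with $\#$, and $\alpha_k$ and $\beta_k$ are the bits at the ends of the cables from the left and the right, with $\bot$ standing for a dead node.
The node on lane $0$ also holds the head of $M$ in its initial state.
\item The next $2w$ rows run $M$ for $w$ steps.
On an even row, lane $k$ stores the contents of tape cells $k-1$ and $k$, including the head if present.
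On the next row, lane $k$ sees tape cells $k-1$, $k$ and $k+1$, and computes the new content of cell $k$.
Missing tape cells are taken to be headless, and inconsistent data is handled in some fixed way.
\item The port node on lane $k$ is dead if tape cell $k$ holds $\dagger$. Otherwise its value is $1$ if that cell holds $1$, and $0$ if not.
\end{itemize}
A port is \emph{complete} if all its nodes are alive.

A non-blank state of $\phi_{M,d,n}$ consists of an \emph{address} in $\Lat/A\Lat$ and the status and value of each node at that address, at least one of which is alive.
To compute $\phi_{M,d,n}(a,b)$, note that a non-blank $a$ predicts an address for the new cell by adding $(1,1)$ to its own, and a non-blank $b$ does so by adding $(-1,1)$.
If there is no prediction, or there are two different ones, the result is blank.
Otherwise we evaluate the nodes at the predicted address, treating the nodes of a blank argument as dead.
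The result is blank if none of them is alive.

An address takes $O(m \log m)$ bits, and the number of possible values depends only on $M$.
We encode non-blank states as words of $m_n^2$ bits by listing their components and padding.
Any other word of this length over $\{0,1,\bot\}$ is read as the blank state.
The triple $(M,d,n)$ is \emph{admissible} if $m_n \geq \max(16,d+3)$, the states fit in $m_n^2$ bits, and $\langle M,d,n+1 \rangle$ has length at most $w_n$.
For fixed $M$ and $d$, this holds for all large $n$.

\begin{lemma}
\label{lem:Machine}
There are a machine $\M$ and an integer $e$ with the following property.
Suppose that the first component of the tape holds an admissible $\langle M,d,n \rangle$, and that the first $m_n^2$ symbols of the other two components are read as the states $a$ and $b$.
Then $\M$ halts within $(|M| + d + m_n)^e$ steps.
It leaves the code of $\phi_{M,d,n}(a,b)$ at the beginning of the tape if this state is non-blank, and otherwise writes $\dagger$ in cell $0$.
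It makes no other use of $\dagger$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:Strands}, the nodes at a given address, their lanes and their inputs can be found by polynomially many arithmetic operations on numbers of polynomial length.
Evaluating a node requires at most one symbol of $\langle M,d,n+1 \rangle$ and one lookup in the transition table of $M$.
In particular, we never have to run $M$ for more than one step.
\end{proof}

We now take $M = \M$ and $d = 2e+5$, and write $\phi_n = \phi_{\M,d,n}$.
Since $m_{n+1} = m_n^2$, we can fix $n_0$ such that for all $n \geq n_0$, the triple $(\M,d,n)$ is admissible and
\[ (|\M| + d + m_{n+1})^e < w_n. \]
We also have $m_{n+1}^2 \leq w_n$.
Thus a processor of $\phi_n$ has enough time and space to evaluate $\phi_{n+1}$.
Let $\Phi_n$ be the CA of $\phi_n$, and put
\[ \phi = \phi_{n_0}, \qquad \Phi = \Phi_{n_0}, \qquad B_n = \prod_{k=n_0}^{n-1} Q_k, \qquad W_n = \prod_{k=n_0}^{n-1} U_k. \]

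\subsection{Properties of the Simulation}

\begin{lemma}
\label{lem:NotNilpotent}
The CA $\Phi$ is not nilpotent.
\end{lemma}

\begin{proof}
Given a configuration $x'$ of $\Phi_{n+1}$, drawn on row $0$ of $\Lat$, define a configuration $x$ of $\Phi_n$ as follows.
For each non-blank cell of $x'$, the corresponding port is complete, has the correct addresses, and holds the code of that cell.
All other cells are blank.

Predictions never conflict in the orbit of $x$, so this orbit evaluates the network.
A complete port makes both of its cables alive throughout, and by Lemma~\ref{lem:Cable}, an incomplete one leaves all their ends dead.
Hence a processor is dead if the ports of both parents are incomplete, and otherwise it applies $\phi_{n+1}$ to the states they represent.
By induction on time, the port of $y$ is complete exactly when $y$ is non-blank in the orbit of $x'$, and it then holds the code of $y$.

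So if $x'$ survives for $t$ steps, then $x$ survives for $tU_n$ steps.
Every $\Phi_n$ has a configuration that survives for one step, namely a complete port.
Therefore $\Phi$ has one that survives for $W_n$ steps, for every $n$.
\end{proof}

Next, let $\eta$ be an arbitrary diagram of $\phi_n$, with starting time $\tau$.
The \emph{phase} of a non-blank cell is its position minus its address, an element of $\Lat/A\Lat$.
Linked cells have the same phase, so every path has a phase.

Fix a phase, identify it with a representative $\rho \in \Lat$, and translate the network by $\rho$.
We say that a node is alive in $\eta$ if its cell has phase $\rho$ and its state marks the node as alive.
The definition of the rule gives the following property.
\begin{quote}
$(*)$ If a node later than $\tau$ is alive, then its status and value are those prescribed by its inputs, and its cell is linked to the cells of its alive inputs.
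\end{quote}
For bottom nodes of processors, this uses the fact that both inputs lie in one cell.

The \emph{anchor} of $y \in \Lat$ is the cell $\rho + Ay$, which is the first cell of its port.
Let $\eta^\rho(y)$ be the state of $\phi_{n+1}$ read from the first $m_{n+1}^2$ bits of this port if it is complete, and blank otherwise.
If $\eta^\rho(y)$ is non-blank and its anchor is later than $\tau + U$, we link $y$ to those parents from whose cables its processor reads a non-blank state.

\begin{lemma}
\label{lem:Decode}
The following hold.
\begin{enumerate}
\item $\eta^\rho$ is a diagram of $\phi_{n+1}$, whose starting time is sent to $\tau + U$ by the anchor map.
\item Every path of $\eta^\rho$ lifts to a path of $\eta$ that has phase $\rho$ and passes through the anchors of its cells.
\item Let $z$ be a cell of phase $\rho$ later than $\tau + 3U$. Then some non-blank cell of $\eta^\rho$ has its anchor within distance $2U$ of $z$, and no later than $z$.
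\item Let $d \leq j \leq m-3$. Every non-blank cell later than $\tau + 7m^{j+2}$ is the top of two paths of length at most $7m^{j+2}$ that cross at scale $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the port of $y$ is complete and later than $\tau + U$.
By $(*)$, its whole processor is alive and contains a correct computation of $\M$.
Since lane $0$ of the port is alive, the result is not blank.
Thus $\eta^\rho(y) = \phi_{n+1}(a,b) \neq 0$, where $a$ and $b$ are the states read from the two cables.
If $a \neq 0$, then the end of lane $0$ of the cable from the left parent $y'$ is alive.
By $(*)$ and Lemma~\ref{lem:Cable}, the port of $y'$ is complete, and as the lanes copy their bits, $a = \eta^\rho(y')$.
Moreover, lane $0$ of the processor and of this cable form a path between the two anchors.
The same holds for $b$, which proves the first two items.

For the third, descend from an alive node at $z$ along alive inputs.
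We reach a port in fewer than $U$ steps, then the end of a cable, and then the anchor at which this cable starts, in fewer than $2U$ steps altogether.
The port at this anchor is complete by Lemma~\ref{lem:Cable}, and later than $\tau + U$.
By the first paragraph, it represents a non-blank state.

For the fourth, let $N = 3m^{j+2} + 4w$, and descend from the given cell in the network of its phase.
Within $N + 2w + 2$ steps we reach an alive node whose time within its cable is at least $N$, since at worst we must pass through a processor to the end of the preceding cable.
By $(*)$, the two descents of Lemma~\ref{lem:Cable} from this node are paths.
Finally, $2N + 2w + 2 \leq 7m^{j+2}$.
\end{proof}

\section{Sparsity}
\label{sec:Sparse}

\subsection{Sparsity of Rows}

We now show that all diagrams of $\phi$ quickly become sparse.

\begin{proposition}
\label{prop:Rows}
There is a constant $C$ such that for all large $T$, in every diagram of $\phi$ with starting time $-T$, any $T$ consecutive cells of row $0$ include at most $(\log T)^C$ non-blank ones.
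\end{proposition}

\begin{proof}
Let $\eta$ be the diagram.
After a translation, the cells in question lie in $[-T,T] \times \{0\}$.
Implied constants below depend only on $d$.

We first choose a scale.
Order the pairs $(n,j)$ with $n \geq n_0$ and $d \leq j \leq m_n - 3$ lexicographically.
The numbers $W_n m_n^{j+3}$ then increase, and each is followed by one that is at most $m_n^{2d+7}$ times larger.
Take the last pair for which this number is at most $T$, and write $m = m_n$, $B = B_n$ and $W = W_n$.
Then
\begin{equation}
\label{eq:Scale}
W m^{j+3} \leq T \leq W m^{j+2d+10} \qquad \text{and} \qquad B \leq W \leq 8^{n-n_0} B \leq mB.
\end{equation}
For large $T$ we have $n > n_0$ and $T \geq U_{n-1} \geq 2^{m_{n-1}}$, so that $m \leq (\log T)^2$.
It is therefore enough to prove a bound of the form $m^{O(1)}$.

A sequence of phases $\omega = (\rho_{n_0}, \ldots, \rho_{k-1})$ determines, by repeated use of Lemma~\ref{lem:Decode}, a diagram $\eta^\omega$ of $\phi_k$.
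The composition of the anchor maps sends each of its cells to a point of the original plane, which we call its \emph{position}.
This map is affine, and scales the two coordinates by $B_k$ and $W_k$.
In terms of positions, the starting time of $\eta^\omega$ is at most $-T + 2W_k$.

Let $z_{n_0}$ be one of the non-blank cells to be counted.
For $k = n_0, \ldots, n$, let $\rho_k$ be the phase of $z_k$.
If $k < n$, use the third item of Lemma~\ref{lem:Decode} to choose a non-blank cell $z_{k+1}$ in the diagram decoded with this phase.
The position of $z_k$ is then within $4W_k$ of $z_{n_0}$, and has time in $[-4W_k,0]$.
By \eqref{eq:Scale}, this is late enough for the lemma to apply at every step.
We call $(\rho_{n_0}, \ldots, \rho_n)$ the \emph{type} of $z_{n_0}$.

\begin{claim}
At most $m^{O(1)}$ cells have a given type.
\end{claim}

\begin{proof}[Proof of claim]
The type determines the diagram that contains $z_k$, five rows of it that can contain $z_k$, and the translate of the network on which $z_k$ lies.
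A row of this network has period $2Q_k$, and contains at most $2(w_k + 2m_k) \leq m_k^{d+1}$ nodes per period.

The cell $z_n$ is confined to $O(1 + T/(BQ_n))$ periods of each row, and this is $m^{O(1)}$ by \eqref{eq:Scale} and $j \leq m-3$.
Given $z_{k+1}$, the cell $z_k$ is within $2U_k \leq 16Q_k$ of its anchor, so there are at most $5 \cdot 17 \cdot m_k^{d+1} \leq m_k^{d+3}$ choices for it.
The claim follows, since $\prod_{k<n} m_k \leq m$.
\end{proof}

\begin{claim}
At most $m^{O(1)}$ types occur.
\end{claim}

\begin{proof}[Proof of claim]
For each type, choose one of its cells and apply the fourth item of Lemma~\ref{lem:Decode} to $z_n$, as we may by \eqref{eq:Scale}.
We obtain two paths of phase $\rho_n$ that cross at scale $j$.
Consider the positions of the four cells that witness the crossing.
They lie in $[-2T,2T]^2$.
The two horizontal separations and the separation in time are all at least $\Delta = Bm^{j-1}/10$.
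Cut the plane into squares of side $\Delta/10$, and record which square contains each of the four positions.
By \eqref{eq:Scale}, there are $O((T/\Delta)^8) = m^{O(1)}$ possible records.

Suppose that two different types have the same record, and let $k$ be the lowest level at which their phases differ.
Take the first path of one type and the second path of the other, and lift both to level $k$ by the second item of Lemma~\ref{lem:Decode}.
The lifts are paths of different phases in one and the same diagram.

In terms of positions, they are graphs of $1$-Lipschitz functions of time, because $B_k \leq W_k$, and each still passes through its two witnesses.
At the later of the times of their lower witnesses, the first lift is at least $\Delta - 2\Delta/10$ to the right of the second.
At the earlier of the times of their upper witnesses, it is at least as far to the left.
Both lifts are defined between these two times, so they intersect.
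They then have a common cell, and hence the same phase, which is a contradiction.
\end{proof}

The two claims together prove the proposition.
\end{proof}

\subsection{The Main Result}

It remains to turn rows into columns, and to reduce the number of states.

\begin{theorem}
\label{thm:Main}
There are a constant $C'$ and a non-nilpotent CA $\Psi$ on $\{0,1\}^\Z$, with quiescent state $0$, such that $V_\Psi(T) = O((\log T)^{C'})$.
In particular, $\Psi$ is uniquely ergodic.
\end{theorem}

\begin{proof}
Let $\Sigma$ be the state set of $\phi$.
Define a CA $\Theta$ with state set $\Sigma^2$ and blank state $(0,0)$ by
\begin{equation}
\label{eq:Theta}
\Theta(x)_j = (b_j, \phi(a_{j-1}, b_{j-1})), \qquad \text{where } x_j = (a_j,b_j).
\end{equation}
By Lemma~\ref{lem:NotNilpotent}, there are non-blank configurations $(u^j)_{j \in \Z}$ with $u^{j+1} = \Phi(u^j)$.
Placing the pair $(u^j_{s-1-2j}, u^j_{s-2j})$ in cell $j$ at time $s$ gives a trajectory of $\Theta$, so $\Theta$ is not nilpotent.

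An \emph{erased orbit} of $\Theta$ is a sequence $(x^s)_{s \geq 0}$ in which each $x^{s+1}_j$ is either $\Theta(x^s)_j$ or blank.
Write $x^s_j = (a^s_j, b^s_j)$.
For $s \geq 2$, the state $b^s_j$ is either $0$ or $\phi(a, b^{s-1}_{j-1})$ with $a \in \{0, b^{s-2}_{j-1}\}$.
Given $T$, put
\[ \eta(2s-3j, j) = b^s_j \qquad \text{for } -T \leq j \leq 0 \text{ and } s \geq 2(j+T), \]
and let $\eta$ be blank elsewhere.
The parents of the cell for $(j,s)$ are the cells for $(j-1,s-2)$ and $(j-1,s-1)$.
With the evident links, $\eta$ is thus a diagram of $\phi$ with starting time $-T$.
By Proposition~\ref{prop:Rows}, $b^s_0 \neq 0$ holds for at most $(\log T)^C$ values $s \in [2T,3T)$.

Apart from a bounded initial segment, $[0,T)$ is covered by $O(\log T)$ windows of this form.
Also, $a^{s+1}_0 \neq 0$ implies $b^s_0 \neq 0$.
Hence every cell of every erased orbit is non-blank $O((\log T)^{C+1})$ times before time $T$, with a uniform constant.

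Number the non-blank states of $\Theta$ from $1$ to $q$.
We say that a binary configuration $y$ \emph{holds} the state $a \in [1,q]$ at position $p$ if $y_{[p-1,p+a]} = 01^a0$, and that it holds the blank state there if there is no such $a$.
The \emph{candidate} at $p$ is obtained by applying the local rule of $\Theta$ to the states held at $p-q-1$ and $p$.
A non-blank candidate is \emph{accepted} if there is no other non-blank candidate within distance $q$.
Let $\Psi(y)$ contain the word $1^a$ starting at each position that has an accepted candidate $a$, and $0$ elsewhere.
This defines a CA with quiescent state $0$.

The words written are separated by zeros, so $\Psi(y)$ holds exactly the accepted candidates.
In any orbit of $\Psi$, the states held on a residue class modulo $q+1$ therefore form an erased orbit of $\Theta$.
If $t \geq 1$ and $\Psi^t(y)_0 = 1$, then $\Psi^t(y)$ holds a non-blank state at one of the positions $-q+1, \ldots, 0$.
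This gives the bound with $C' = C+1$.
On configurations that encode states on a single residue class, every non-blank candidate is accepted, and $\Psi$ simulates $\Theta$ exactly.
So $\Psi$ is not nilpotent, and it is uniquely ergodic by Proposition~\ref{prop:UE}.
\end{proof}

\section{The Lower Bound}
\label{sec:Lower}

In this section, we prove that Theorem~\ref{thm:Main} can be improved only in the value of the exponent, which cannot be less than $2$.

Let $\Psi$ be any non-nilpotent CA with a quiescent state.
Grouping cells into blocks multiplies $V_\Psi$ by at most a constant, so we assume that the radius is $1$.
Let $T$ be large, and let $R$ be the power of two with $(\log T)^2 \leq R < 2(\log T)^2$.
Throughout the section we assume that $V_\Psi(T) \leq R$, as otherwise there is nothing to prove.

Fix a trajectory $\eta$ whose set $S \subset \Z^2$ of non-blank cells is not empty.
Any $T$ consecutive cells of a column contain at most $R$ points of $S$.
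A \emph{trail} is a sequence of points of $S$ at consecutive times, moving by at most one column per step.
Since the blank state is quiescent, every point of $S$ is the top of arbitrarily long trails.
If $R\ell < T$, then a trail confined to $\ell$ columns has at most $R\ell$ points.
A \emph{traversal} of an interval of columns is a trail that stays in these columns and visits all of them.
A trail that visits both ends of an interval contains a traversal of it.

We will twice use the following observation.
Suppose that several patterns on a rectangle obey the local rule, and that no two of them have non-blank cells in the same row within distance $2$ of each other.
Then their superposition obeys the local rule as well.

\subsection{Parallel Traversals}

\begin{lemma}
\label{lem:Doubling}
Let $p \in S$ and $4 \leq \ell \leq \sqrt{T}$.
For some $i$, there are two traversals of $[i-\ell+2, i+\ell-2]$ that lie within distance $3R^{11}\ell$ of $p$, and whose time spans are at least $R^9\ell$ apart.
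\end{lemma}

\begin{proof}
Assume $p = (0,0)$, and put $L = R^8\ell$, $h_0 = R^{10}\ell$ and $X = [-2Rh_0, 2Rh_0]^2$.
An \emph{$h$-chord} is a pair of points of $S \cap X$ whose columns differ by at most $2$, and whose times differ by $ah$ for some integer $1 \leq a \leq R$.

There is an $h$-chord for every integer $h \in [h_0, 2h_0)$.
Otherwise, the translates of $\eta$ by $(0,ah)$ for $0 \leq a \leq R$ could be superposed on $[-Rh,Rh] \times [0,Rh]$.
The central column of this rectangle is determined by its bottom row, and it would have $R+1$ non-blank cells.

Call a point $(i,t) \in S$ \emph{covered} if some traversal of $[i-\ell, i+\ell]$ has all its times within $5RL$ of $t$.
We show that few points are uncovered.
Cut $X$ into at most $25R^6$ boxes with sides at most $L$.
From each point of $S$, some trail descends to a column at distance $2L$ within $4RL$ steps.
Call the point \emph{left} or \emph{right} according to the direction.
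In a given box, the trail of a rightmost left point covers every left point that is at least $\ell$ columns to its left.
So at most $R\ell$ left points of the box are uncovered, and the same holds for right points.
Thus $X$ contains at most $50R^7\ell$ uncovered points.

A given point belongs to an $h$-chord for at most $5R^2$ values of $h$, as there are at most $5R$ choices for the other point and $R$ choices for $a$.
Since $250R^9\ell < h_0$, there is an $h$-chord with $h \in [h_0,2h_0)$ whose points are both covered.
Their two traversals contain the required ones, because $h_0 - 10RL \geq R^9\ell$.
\end{proof}

For $\ell \leq \sqrt{T}$, the \emph{weight} of a traversal of $\ell$ columns is the number of points of $S$ in these columns whose time is within $R\ell$ of its time span.
Let $\mu(\ell)$ be the least such weight divided by $\ell$.
Then $1 \leq \mu(\ell) \leq R$.
Put $Z = R^{12}$.

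\begin{lemma}
\label{lem:Nesting}
Let $p \in S$, $k \geq 1$ and $\ell \geq 4$, with $Z^k\ell \leq \sqrt{T}$.
Then some column contains at least $k\mu(\ell)$ points of $S$ within distance $Z^k\ell$ of $p$.
\end{lemma}

\begin{proof}
We show by induction that some interval $I$ of $\ell$ columns has $k$ traversals within distance $Z^k\ell/4$ of $p$, whose time spans are pairwise at least $R^8\ell$ apart.
For $k = 1$, this follows from Lemma~\ref{lem:Doubling}.

For $k > 1$, apply that lemma with $\ell' = Z^{k-1}\ell$.
Let $p'$ be a point of the first traversal in the middle column $i$.
The induction hypothesis gives $k-1$ traversals of an interval $I$, all within distance $\ell'/4$ of $p'$.
The second traversal contains one more traversal of $I$, separated from these by at least $R^9\ell' - \ell'/4$ in time.
All of them are within $3R^{11}\ell' + \ell'/4 \leq Z^k\ell/4$ of $p$.

The weights of the $k$ traversals count disjoint sets of points, all within $Z^k\ell$ of $p$.
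Now average over the columns of $I$.
\end{proof}

\subsection{Superposing a Thin Orbit}

\begin{theorem}
\label{thm:Lower}
For every non-nilpotent CA $\Psi$ with a quiescent state, there is $c_\Psi > 0$ such that $V_\Psi(T) \geq c_\Psi (\log T)^2 / (\log\log T)^5$ for all large $T$.
\end{theorem}

\begin{proof}
Let $\kappa = \log R$ and $n = \lfloor \log T / (100\kappa^2) \rfloor$.
It suffices to prove that $V_\Psi(T) \geq n^2/(3200\kappa)$.

The numbers $\ell_a = Z^{1+3na}$ for $0 \leq a \leq \kappa$ are at most $\sqrt{T}$.
Since $1 \leq \mu(\ell_a) \leq 2^\kappa$, some $a < \kappa$ satisfies $\mu(\ell_{a+1}) \leq 2\mu(\ell_a)$.
Write $\ell = \ell_a$, $L = \ell_{a+1} = Z^{3n}\ell$ and $\mu = \mu(\ell)$.
If $\mu > n/(2^{11}\kappa)$, then Lemma~\ref{lem:Nesting} with $k = n$ finishes the proof.
Otherwise, let $K$ be the largest power of two with $K \leq n/(8\mu\kappa)$.
Then $256 \leq K \leq R$.

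Take a traversal of $L$ columns with weight at most $2\mu L$.
By shortening it, translating, and reflecting the automaton if necessary, we may assume that it begins in column $0$ and ends in column $L-1$.
Let $c(i)$ be the time of its first visit to column $i$, and put $c(L) = c(L-1)+1$.
For $J = [u,v)$, put $\nu(J) = c(v) - c(u)$.
Then $\nu(J) \geq |J|$ and $\nu([0,L)) \leq RL$.

Let $\mathcal{P}_k$ be the partition of $[0,L)$ into intervals of length $\lambda_k = Z^k\ell$.
The \emph{parts} of such an interval are its $K$ subintervals of equal length.

\begin{claim}
For some $k \in [2n,3n)$, there is $J \in \mathcal{P}_k$ such that
\begin{enumerate}
\item[(i)] $\nu(J) \leq 4R\lambda_k$,
\item[(ii)] every part $J'$ of $J$ satisfies $\nu(J') \leq 4\nu(J)/K$, and
\item[(iii)] fewer than $\lambda_k/K$ points $(i,t) \in S$ satisfy both $i \in J$ and $\lambda_k/R \leq |t - c(i)| \leq R^2\lambda_k$.
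\end{enumerate}
\end{claim}

\begin{proof}[Proof of claim]
Choose $k$, and then $J$, uniformly at random.
By Markov's inequality, (i) fails with probability at most $1/4$.

The ranges $[\lambda_k/R, R^2\lambda_k]$ are disjoint for different $k$, and all the points in (iii) are counted in the weight of our traversal.
Hence (iii) fails with probability at most $2\mu K/n \leq 1/4$.

For (ii), we use an entropy increment argument.
For a partition of $[0,L)$ into equal intervals $J$, let $E$ be the average of $\ln(\nu(J)/|J|)$.
By concavity, $E$ lies in $[0,\ln R]$ and does not increase under refinement.
Let $J_1, \ldots, J_K$ be the parts of $J$, and put $x_b = K\nu(J_b)/\nu(J)$.
These numbers have mean $1$, so replacing $J$ by its parts decreases its term in the average by
\[ \frac1K \sum_{b=1}^K (x_b - 1 - \ln x_b). \]
Every summand is nonnegative, and one of them exceeds $1$ if (ii) fails.
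As $\mathcal{P}_{k-1}$ refines the partition into parts, the proportion of intervals of $\mathcal{P}_k$ that fail (ii) is at most $K(E(\mathcal{P}_k) - E(\mathcal{P}_{k-1}))$.
Summing over $k$, we find that (ii) fails with probability at most $K \ln R/n \leq 1/8$.
\end{proof}

Fix such an interval $J = [u,v)$, and put $\lambda = |J|$, $N = \nu(J)$, $g = \lambda/K$ and $h = \lceil 4N/K \rceil$.
Then $\lambda/R \leq g \leq h \leq 5N/K$, and in particular $48h \leq N$.
By (ii), $c$ increases by at most $h$ over each part.
So $|c(i) - c(i')| \leq 2h$ whenever $i,i' \in [u,v]$ and $|i-i'| \leq g$.

No point $(i,t) \in S$ satisfies
\begin{equation}
\label{eq:Gap}
u+g \leq i \leq v-g \qquad \text{and} \qquad 4h \leq |t - c(i)| \leq N.
\end{equation}
Indeed, consider a trail of $g$ points with top $(i,t)$.
Each of its points $(i',t')$ would have $i' \in J$ and $h \leq |t' - c(i')| \leq N + 3h$.
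By (i) we have $N + 3h \leq R^2\lambda$, so this contradicts (iii).

Let $t_0 = c(u) + 6h$ and $t_1 = c(v) - 6h$.
Define a pattern $\xi$ on $\Z \times [t_0,t_1]$ that agrees with $\eta$ in the columns $[u+g,v-g]$ and is blank elsewhere.
By \eqref{eq:Gap}, each of its non-blank cells satisfies $|t - c(i)| < 4h$.
This has two consequences.
First, the two outermost columns on each side of $[u+g,v-g]$ are blank during $[t_0,t_1]$, so $\xi$ obeys the local rule everywhere.
Second, two non-blank cells of $\xi$ whose columns differ by at most $2$ are less than $10h$ apart in time.

Let $t^* = c(u) + N/2$, and choose $i \in J$ with $|c(i) - t^*| \leq h$.
Then $u+2g \leq i \leq v-2g$.
Since $Z^n\ell \leq g$, Lemma~\ref{lem:Nesting} at the point $(i,c(i))$ gives a column in which $\xi$ has at least $n\mu$ non-blank cells with times in $[t^*-2h, t^*+2h]$.

Finally, for integers $0 \leq b \leq N/(40h)$, consider the patterns
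\[ \xi_b(i,s) = \xi(i, t_0 + 10hb + s), \qquad i \in \Z, \quad 0 \leq s \leq N/2. \]
They are defined because $48h \leq N$, and each of them contains a copy of the above $n\mu$ cells in the same column.
By the two consequences of \eqref{eq:Gap}, their superposition is an initial segment of an orbit of $\Psi$.
It has fewer than $T$ rows, as $N \leq RL$.
Therefore
\[ V_\Psi(T) \geq \frac{N}{40h} \, n\mu \geq \frac{Kn\mu}{200} \geq \frac{n^2}{3200\kappa}. \qedhere \]
\end{proof}

\section{Further Results}
\label{sec:Further}

For a CA $F$, let
\[ D_F(T) = \sup_x \limsup_{N \to \infty} \frac{|\{ i \in [-N,N] \;|\; F^T(x)_i \neq 0 \}|}{2N+1}. \]
In \cite{To15}, $F$ is called \emph{asymptotically nilpotent in density} if $D_F(T) \to 0$, and a non-nilpotent example is given.
We can determine the fastest possible decay up to the exponent of a logarithm.

\begin{proposition}
The non-nilpotent CA $\Phi$ satisfies $D_\Phi(T) \leq (\log T)^C/T$ for all large $T$.
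On the other hand, if $0 < \delta < 1$, then no non-nilpotent CA $F$ with a quiescent state satisfies $D_F(T) = O((\log T)^{1-\delta}/T)$.
\end{proposition}

\begin{proof}
The first claim follows from Lemma~\ref{lem:NotNilpotent} and Proposition~\ref{prop:Rows}, since orbits are diagrams.

For the second, suppose that $F$ is such a CA.
After composing with a shift and grouping cells, we may assume that it is given by a rule.
Any $T$ consecutive cells of $F^T(x)$ are determined by $2T$ consecutive cells of $x$.
By repeating the latter periodically, we see that at most $2TD_F(T)$ of the former are non-blank.

Define $\Theta$ from the rule of $F$ by \eqref{eq:Theta}.
As in the proof of Theorem~\ref{thm:Main}, it is not nilpotent.
In any orbit of $\Theta$ we have $b^s_j = F(b_{j-1})_{s-2}$ for $s \geq 2$, where $b_{j-1}$ is the sequence $(b^s_{j-1})_s$.
So the states $b^s_0$ for $s \in [2T,3T)$ are $T$ consecutive cells of some $F^T(x)$.
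Summing over $O(\log T)$ such windows gives $V_\Theta(T) = O((\log T)^{2-\delta})$, which contradicts Theorem~\ref{thm:Lower}.
\end{proof}

Proposition~\ref{prop:Rows} also shows that the trajectories of $\Phi$ form a nontrivial two-dimensional subshift of finite type in which every horizontal segment of large length $T$ contains at most $(\log T)^C$ non-blank symbols.
By a theorem of Pavlov and Schraudner \cite{PaSc15}, no such subshift has a bounded number of non-blank symbols per row.

\section{Conclusions and Future Directions}
\label{sec:Conclu}

We have shown that the least possible activity of a non-nilpotent one-dimensional cellular automaton is polylogarithmic.
Let $\alpha$ be the infimum of the exponents $C$ for which some such automaton has $V_\Psi(T) = O((\log T)^C)$.
Our results say that $2 \leq \alpha < \infty$, and the value of $\alpha$ remains open.
The exponent given by our construction depends on the running time in Lemma~\ref{lem:Machine}, and we have not tried to optimize it.

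The schedule of detours in Section~\ref{sec:Cables} controls the number of strands in one direction only.
The automaton of \cite{To15} is uniquely ergodic in every rational direction, and it would be interesting to know whether one automaton can be polylogarithmically sparse in all of them, with a common exponent.

Finally, Theorem~\ref{thm:Main} extends to every dimension by applying $\Psi$ to parallel lines, but our lower bound is one-dimensional.
Salo and T\"orm\"a \cite{SaTo25} have constructed a nontrivial three-dimensional subshift of finite type, given by a partial cellular automaton, with at most two non-blank symbols in each column.
We do not know whether a non-nilpotent two-dimensional automaton on a full shift can be sparser than Theorem~\ref{thm:Lower} allows in one dimension.

\end{document}
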